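\documentclass[a4paper,11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rr}{\mathsf{r}}
\DeclareMathOperator{\supp}{supp}

\title{Rotor-routing on nonamenable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The proportion of rotor-router particles that escape to infinity is asymptotically at most the escape probability $\gamma$ of simple random walk. We prove that on every nonamenable Cayley graph, and for every invariant law of the rotors, almost surely either no particle escapes or $\gamma n+O(\log n)$ of the first $n$ particles do. No independence is assumed. The result extends to invariantly nonamenable unimodular random graphs, and it fails on every transient amenable Cayley graph. For independent uniform rotors we also give a spectral condition for transience. It shows that on all but finitely many regular hyperbolic tessellations the walk is recurrent if and only if the degree is three.
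\end{abstract}

\textbf{Keywords:} rotor-router walk, escape rate, recurrence, transience, amenability, unimodular random graphs.

\textbf{Mathematics Subject Classification:} 05C81; 60K37; 60B15.

\section{Introduction}

In a rotor-router walk, or \emph{rotor walk}, each vertex of a graph sends its visitors to its neighbors in a fixed cyclic order; see \cite{HLMPPW} for a survey. Release particles one at a time from a vertex $o$, let each move until it returns to $o$, and do not reset the rotors in between. Write $E_n$ for the number of particles among the first $n$ that never return. The walk is \emph{recurrent} if $E_n=0$ for all $n$, and \emph{transient} otherwise. By a theorem of Schramm \cite[Theorem 10]{HP},
\begin{equation}\label{eq:schramm}
\limsup_{n\to\infty}\frac{E_n}{n}\leq\gamma,
\end{equation}
where $\gamma$ is the probability that simple random walk started at $o$ never returns.

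For random rotors on trees, only the two extremes allowed by \eqref{eq:schramm} occur in the standard examples. Angel and Holroyd \cite{AH} showed that with i.i.d.~rotors on a regular tree, either the walk is recurrent or $E_n/n\to\gamma$. Huss and Sava-Huss \cite{HS} studied periodic trees, and Huss, M\"uller and Sava-Huss \cite{HMS} proved the same alternative on Galton-Watson trees. For uniform rotors they found that recurrence holds exactly when the mean offspring number is at most $2$. These proofs use the independence of the branches and a recursion for the escape rate. Neither is available on graphs with cycles.

Beyond trees, the escape rate has been studied for special configurations. Florescu, Ganguly, Levine and Peres \cite{FGLP} proved that it is positive for aligned rotors on $\Z^d$, $d\geq3$. Chan proved that it equals $\gamma$ when the rotors on a transient transitive graph form a wired uniform spanning forest \cite{Chan19}, and that every transient graph has some configuration with rate $\gamma$ \cite{Chan20}. He asked in \cite[Section 3]{Chan20} for the probability that independent uniform rotors attain this rate. Recently, Bou-Rabee and Peres \cite{BP} proved recurrence for such rotors on $\Z^2$ with the clockwise order, and on all graphs of maximum degree three.

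We show that the alternative of \cite{AH,HMS} needs neither a tree nor independence: invariance and nonamenability suffice. By a \emph{rotor system} we mean the cyclic orders together with the initial rotors. Our main result, Theorem \ref{thm:main}, concerns unimodular random graphs. For groups it gives a characterization of amenability.

\begin{theorem}\label{thm:cayley}
Let $G$ be a Cayley graph of a finitely generated group $\Gamma$, and suppose that simple random walk on $G$ is transient.
\begin{enumerate}[(a)]
\item If $\Gamma$ is nonamenable, then for every $\Gamma$-invariant random rotor system, almost surely either the rotor walk is recurrent or $E_n=\gamma n+O(\log n)$.
\item If $\Gamma$ is amenable, then there is a $\Gamma$-invariant random rotor system such that almost surely $E_n=1$ for all $n\geq1$.
\end{enumerate}
\end{theorem}

In case (a), a single escape therefore forces equality in \eqref{eq:schramm}. The proof runs as follows. If the walk is transient, then popping all cycles of rotors leaves an invariant forest of infinite trees. Particles routed through this forest cannot touch a tree without one of them leaving along it, so $k$ particles touch at most $k$ trees. By nonamenability, simple random walk leaves any union of $k$ trees in about $\log k$ steps. This exit time bounds the difference between the rotor visit counts and the Green function.

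It remains to decide which alternative holds for a given law. For independent uniform rotors, we prove that the threshold found on trees persists on all regular graphs whose adjacency operator $A$ has norm close to that of the tree. Here no symmetry is needed.

\begin{theorem}\label{thm:uniform}
Let the cyclic orders be arbitrary, and let the initial rotors be independent and uniform.
\begin{enumerate}[(a)]
\item For every $d\geq4$ there is an explicit $\kappa_d>2\sqrt{d-1}$ such that $E_n=\gamma n+O(\log n)$ almost surely on every infinite connected $d$-regular graph with $\|A\|<\kappa_d$.
\item On all but finitely many regular tessellations of the hyperbolic plane, the rotor walk is almost surely recurrent if the degree is $3$, and almost surely satisfies $E_n=\gamma n+O(\log n)$ otherwise.
\end{enumerate}
\end{theorem}

The recurrence in degree $3$ is due to \cite{BP}. Our methods do not decide the case of independent rotors on $\Z^d$, $d\geq3$.

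\section{Preliminaries}

All graphs $G=(V,E)$ are infinite, connected, locally finite and simple. The degree of $x$ is $d_x$. Simple random walk $(X_t)$ started at $x$ has law $\bP_x$, expectation $\bE_x$, transition operator $P$ and Green function $g(x,y)=\sum_{t\geq0}P^t(x,y)$. Thus $d_xg(x,y)=d_yg(y,x)$ and $\gamma=1/g(o,o)$. The symbols $\P$ and $\E$ refer to the randomness of the graph and the rotors. Constants in $O(\cdot)$ may depend on their realization and on the vertices under consideration.

\subsection{Unimodular random graphs}

A random rooted graph $(G,o)$, possibly with marks, is \emph{unimodular} if it obeys the mass transport principle
\begin{equation*}
\E\sum_{x\in V}F(G,o,x)=\E\sum_{x\in V}F(G,x,o)
\end{equation*}
for every nonnegative Borel function $F$ of isomorphism classes of doubly rooted marked graphs; see \cite{AL}. A property that holds almost surely at the root then holds almost surely at all vertices \cite[Lemma 2.3]{AL}. If $\E[d_o]<\infty$ and the law is biased by $d_o$, then the marked graph seen from $X_t$ is a stationary sequence.

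A unimodular graph is \emph{ergodic} if events that do not depend on the root are trivial. A \emph{percolation} is a random subgraph which is jointly unimodular with $G$. An ergodic unimodular graph is \emph{invariantly amenable} if
\begin{equation*}
\inf\E\bigg[\frac{|\partial_EK(o)|}{|K(o)|}\bigg]=0,
\end{equation*}
where the infimum runs over percolations with finite clusters, $K(o)$ is the cluster of $o$, and $\partial_E$ is the edge boundary in $G$. Otherwise it is \emph{invariantly nonamenable}. For Cayley graphs this is the usual notion. Further nonamenable examples are unimodular Galton-Watson trees without leaves and with mean offspring number above $1$, and the Poisson-Delaunay triangulation of the hyperbolic plane \cite{AL,AHNR}.

We need two structural results. The first goes back to Benjamini, Lyons and Schramm \cite{BLS}.

\begin{theorem}[Theorem 3.2, \cite{AHNR}]\label{thm:subgraph}
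Let $(G,o)$ be ergodic, unimodular and invariantly nonamenable, with $\E[d_o]<\infty$. There are constants $\iota>0$, $\Delta<\infty$ and a percolation $H$ with nonempty vertex set $W$ such that almost surely $d_x\leq\Delta$ for all $x\in W$, and at least $\iota|K|$ edges of $H$ leave each finite set $K\subset W$.
\end{theorem}

\begin{theorem}[Theorem 1, \cite{Timar}]\label{thm:timar}
An ergodic, invariantly amenable, one-ended unimodular random graph has a percolation which is almost surely a one-ended spanning tree. This tree can be chosen as a factor of i.i.d.~labels.
\end{theorem}

\subsection{Rotor-router walks}

A \emph{rotor system} $\rr$ lists the neighbors of each vertex $x$ as $x^{(1)},\ldots,x^{(d_x)}$. The list is extended periodically, and the $j$-th departure from $x$ goes to $x^{(j)}$. We say that $y$ \emph{precedes} $y'$ at $x$ if $y$ comes earlier in the first period. Choosing the initial rotor uniformly means shifting the list cyclically by a uniform amount. We write $\rho$ for random rotor systems.

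A rotor walk that is never stopped visits either every vertex infinitely often (it is recurrent) or every vertex finitely often (it is transient). Run $k$ such walks from $o$, one after another, and let $u_k(x)$ be the total number of departures from $x$. If one of the walks is recurrent, we go no further and put $u_k\equiv\infty$. Cutting the walks at their returns to $o$ gives the particles of the introduction. Hence, with $u_0=0$,
\begin{equation}\label{eq:inverse}
E_n=\max\{k\geq0:u_k(o)\leq n\}.
\end{equation}
For a finite set $\Lambda\ni o$, define $u_k^\Lambda$ in the same way, but stop each walk at its first vertex outside $\Lambda$. This takes finitely many steps.

For $u:V\to\N_0$ and neighbors $x\sim y$, set
\begin{equation*}
N_u(x,y)=\#\{1\leq j\leq u(x):x^{(j)}=y\},\qquad I_u(x)=\sum_{y\sim x}N_u(y,x).
\end{equation*}
Both are nondecreasing in $u$, and
\begin{equation}\label{eq:rounding}
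|N_u(x,y)-u(x)/d_x|\leq1.
\end{equation}
Counting arrivals and departures shows that the equation
\begin{equation}\label{eq:balance}
u=k\one_o+I_u
\end{equation}
holds on $\Lambda$ for $u=u_k^\Lambda$, and on $V$ for $u=u_k$ when $u_k$ is finite.

\paragraph{Least action.} The next lemma is a standard form of the Abelian property; compare \cite{HLMPPW,HP}.

\begin{lemma}\label{lem:least}
Let $u:V\to\N_0$, and run $k$ walks from $o$, stopped outside $\Lambda$ or not stopped at all.
\begin{enumerate}[(a)]
\item If $x$ is the first vertex to be left more than $u(x)$ times, then $u(x)<k\one_o(x)+I_u(x)$.
\item If $u$ satisfies \eqref{eq:balance} on $\Lambda$, then $u_k^\Lambda\leq u$. If it does so on $V$, then $u_k\leq u$.
\item $u_k^\Lambda\uparrow u_k$ as $\Lambda\uparrow V$.
\item $u_k^\Lambda(x)/d_x\leq u_k^\Lambda(o)/d_o+1$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The steps of the walks are well-ordered. Before the step in (a), each vertex $y$ has been left at most $u(y)$ times. So at most $k\one_o(x)+I_u(x)$ particles have started or arrived at $x$. This proves (a), and (b) follows.

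By (b), $u_k^\Lambda$ increases with $\Lambda$ to a limit $u^*\leq u_k$. If $u^*$ is infinite at one vertex, then by \eqref{eq:balance} it is infinite at the neighbors, and hence everywhere. Otherwise $u^*$ satisfies \eqref{eq:balance} on $V$, and (b) gives $u_k\leq u^*$. This proves (c).

For (d), take $u(x)=Md_x$ with $M=\lceil u_k^\Lambda(o)/d_o\rceil$. Then $I_u=u$, so by (a) only $o$ could be the first vertex to exceed $u$. By the choice of $M$ it never does.
\end{proof}

\subsection{Comparison with the Green function}

By \eqref{eq:rounding} and \eqref{eq:balance}, the function $u_k(x)/d_x$ is harmonic off $o$ up to a bounded error. Comparisons of this kind underlie \cite{HP,FGLP}. We use the following version.

\begin{proposition}\label{prop:green}
Let simple random walk on $G$ be transient, let $(\tau_j)_{j\geq1}$ be stopping times for it, and let $\theta\in(0,1)$. Suppose that for every $x\in V$,
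\begin{equation}\label{eq:H1}
\bE_x[\tau_j]=O(j)\qquad\text{and}\qquad\bE_x[g(X_{\tau_j},o)]=O(\theta^j).
\end{equation}
\begin{enumerate}[(a)]
\item For every rotor system and every $x$, we have $u_k(x)\geq kg(o,x)-O(\log k)$.
\item Suppose also that for each $x$ there is $C_x<\infty$ with
\begin{equation}\label{eq:H2}
\bP_x\big[X_{\tau_j}\in\supp u_k^\Lambda\big]\leq C_xk^3\theta^j\qquad\text{for all }j,k,\Lambda.
\end{equation}
Then all $u_k$ are finite, and $u_k(x)\leq kg(o,x)+O(\log k)$ for every $x$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\tau=\tau_j$ with $j=\lceil5\log k/\log(1/\theta)\rceil$, so that $\theta^j\leq k^{-5}$ and $\bE_x[\tau]=O(\log k)$.

(a) We may assume that $u_k$ is finite. By \eqref{eq:rounding} and \eqref{eq:balance}, the function $h(x)=u_k(x)/d_x$ satisfies $h-Ph\geq k\one_o/d_o-1$. Apply optional stopping at $\tau\wedge t$, use $h\geq0$, and let $t\to\infty$. This gives
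\begin{equation*}
h(x)\geq\frac{k}{d_o}\big(g(x,o)-\bE_x[g(X_\tau,o)]\big)-\bE_x[\tau].
\end{equation*}
Now multiply by $d_x$.

(b) The function $h(x)=u_k^\Lambda(x)/d_x$ has finite support and satisfies $h-Ph\leq k\one_o/d_o+1$ on all of $V$. Optional stopping, Lemma \ref{lem:least}(d) and \eqref{eq:H2} give
\begin{equation*}
h(x)\leq\frac{k}{d_o}g(x,o)+\bE_x[\tau]+\big(h(o)+1\big)C_xk^{-2}.
\end{equation*}
Taking $x=o$ shows that $h(o)=O(k)$ for large $k$, uniformly in $\Lambda$. So the last term is bounded for each fixed $x$. Let $\Lambda\uparrow V$. Finiteness for small $k$ follows because $u_k$ increases with $k$.
\end{proof}

By \eqref{eq:inverse}, the number $k=E_n$ satisfies $k\leq n$ and $u_k(o)\leq n<u_{k+1}(o)$. Therefore
\begin{equation}\label{eq:invert}
u_k(o)=kg(o,o)+O(\log k)\quad\Longrightarrow\quad E_n=\gamma n+O(\log n).
\end{equation}

\section{Invariant random rotor systems}

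\begin{definition}
A random rotor system $\rho$ on a unimodular random graph $(G,o)$ is invariant if the marked graph $(G,o,\rho)$ is unimodular.
\end{definition}

On a Cayley graph one may, for example, fix a cyclic order of the generators and choose the initial rotors from any stationary law. On a general unimodular graph one may order the neighbors independently and uniformly at each vertex. The main result is the following.

\begin{theorem}\label{thm:main}
Let $(G,o)$ be an ergodic unimodular random graph with $\E[d_o]<\infty$.
\begin{enumerate}[(a)]
\item Suppose that $(G,o)$ is invariantly nonamenable, and let $\rho$ be any invariant rotor system. Almost surely, either $E_n=0$ for all $n$, or
\begin{equation}\label{eq:conclusion}
E_n=\gamma n+O(\log n)\qquad\text{and}\qquad u_k(x)=kg(o,x)+O(\log k)\quad\text{for all }x\in V.
\end{equation}
\item Suppose that $(G,o)$ is invariantly amenable and one-ended. Then there is an invariant rotor system, which is a factor of i.i.d.~labels, such that almost surely $E_n=1$ for all $n\geq1$.
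\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm:cayley}]
A Cayley graph with $\Gamma$-invariant marks is unimodular, so (a) is a special case of Theorem \ref{thm:main}(a). Two-ended groups are virtually cyclic and hence recurrent, and groups with infinitely many ends are nonamenable. The graph in (b) is therefore one-ended, and Theorem \ref{thm:main}(b) applies.
\end{proof}

\subsection{The popped forest}

In this subsection $G$ and $\rr$ are deterministic. A \emph{circulation} is a finitely supported function $c:V\to\N_0$ with $c=I_c$. Define
\begin{equation*}
v(x)=\sup\{c(x):c\text{ is a circulation}\}.
\end{equation*}
This is the rotor analogue of the number of cycles popped at $x$ in Wilson's algorithm \cite{Wilson}; see also \cite{HLMPPW}. The definition does not involve the root.

\begin{lemma}\label{lem:pop}
If the rotor walk from $o$ is recurrent, then $v\equiv\infty$. If it is transient, then $v$ is finite everywhere, $v=I_v$, and the map
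\begin{equation*}
\pi(x)=x^{(v(x)+1)}
\end{equation*}
has no periodic points.
\end{lemma}

\begin{proof}
If $v(x)=\infty$, then $v$ is infinite at the neighbors of $x$ by \eqref{eq:rounding}. So $v$ is finite everywhere or nowhere. For a recurrent walk, the departures made up to the $j$-th return to $o$ form a circulation with value $j$ at $o$. Thus $v\equiv\infty$.

Now let the walk be transient, and let $c$ be a circulation. The walk makes infinitely many steps, so it leaves some vertex $x$ more than $c(x)$ times. By Lemma \ref{lem:least}(a), the first such vertex is $o$. Hence $c(o)<u_1(o)$, and $v$ is finite.

The maximum $c$ of two circulations satisfies $c\leq I_c$ by monotonicity. Both sides have the same finite sum, so $c$ is a circulation. It follows that on any finite set $v$ agrees with some circulation, and therefore $v=I_v$. If $Z$ were a periodic orbit of $\pi$, we could take a circulation $c$ equal to $v$ on $Z$. Then $c+\one_Z$ would be a circulation exceeding $v$, which is impossible.
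\end{proof}

In particular transience does not depend on the root, as is known from \cite{AH12}. Assume for the rest of this subsection that $\rr$ is transient. The edges from $x$ to $\pi(x)$ form the \emph{popped forest}. Two vertices $x,y$ lie in the same \emph{tree} of this forest if $\pi^i(x)=\pi^j(y)$ for some $i,j\geq0$.

Let $\rr'$ be the rotor system obtained by advancing each rotor $v(x)$ steps, so that the first departure from $x$ goes to $\pi(x)$. Write $w_k$, $w_k^\Lambda$ and $I'$ for the quantities $u_k$, $u_k^\Lambda$ and $I$ computed from $\rr'$.

\begin{lemma}\label{lem:trees}
We have $u_k\leq v+w_k$. For every finite $\Lambda\ni o$, the support of $w_k^\Lambda$ meets at most $k$ trees.
\end{lemma}

\begin{proof}
If $w_k$ is finite, then $I_{v+w_k}=I_v+I'_{w_k}=v+w_k-k\one_o$. Lemma \ref{lem:least}(b) gives the first claim.

Suppose that $w_k^\Lambda(x)>0$. Then some particle has moved from $x$ to $\pi(x)$. If $\pi(x)\in\Lambda$, that particle moved again, so $w_k^\Lambda(\pi(x))>0$. The vertices $x,\pi(x),\pi^2(x),\ldots$ are distinct, so there is a first one outside $\Lambda$. By induction, a particle was stopped there. Thus every tree that meets the support contains the final position of one of the $k$ particles.
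\end{proof}

\subsection{Nonamenable part}

Let $(G,o,\rho)$ be as in Theorem \ref{thm:main}(a). Take $H$ and $W$ from Theorem \ref{thm:subgraph}, sampled independently of $\rho$ given the graph, so that $(G,o,\rho,H)$ is unimodular. As in \cite{AHNR}, we observe the random walk only on $W$. For a Cayley graph one can take $H=G$, and this step is not needed.

Let $\tau_0=0$, let $\tau_1<\tau_2<\cdots$ be the positive times at which $X_t\in W$, and put $Y_j=X_{\tau_j}$. Let $\P^*$ be the law of $(G,o,\rho,H)$ biased by $d_o\one_W(o)$, with expectation $\E^*$. Apply the recurrence theorems of Poincar\'e and Kac to the stationary sequence of marked graphs seen from $X_t$. They show that under $\P^*$ all $\tau_j$ are finite, the marked graph seen from $Y_j$ is a stationary sequence, and
\begin{equation}\label{eq:kac}
\E^*\big[\bE_o[\tau_1]\big]<\infty.
\end{equation}
The transition operator $Q$ of $(Y_j)$ on $W$ is reversible with respect to the degrees, and $d_xQ(x,y)\geq1$ for each edge $xy$ of $H$. Its Cheeger constant is therefore at least $\iota/\Delta$. By Cheeger's inequality \cite[Theorem 6.7]{LP}, the norm of $Q$ on $\ell^2(W,d)$ satisfies
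\begin{equation}\label{eq:norm}
\|Q\|\leq\lambda:=1-\frac{\iota^2}{2\Delta^2}<1.
\end{equation}

It is enough to verify \eqref{eq:H1} and \eqref{eq:H2} for $x\in W$. Indeed, for $x\notin W$ let $z$ be a nearest vertex of $W$. With some probability $p>0$, the walk from $z$ follows a geodesic to $x$ and so does not revisit $W$ on the way. For every $j\geq1$ and every function $F\geq0$, we then have
\begin{equation}\label{eq:transfer}
p\,\bE_x[\tau_j]\leq\bE_z[\tau_j],\qquad p\,\bE_x[F(Y_j)]\leq\bE_z[F(Y_j)].
\end{equation}

\begin{lemma}\label{lem:H1}
Almost surely, simple random walk is transient and \eqref{eq:H1} holds with $\theta=\lambda$.
\end{lemma}

\begin{proof}
Put $m(x)=\bE_x[\tau_1]$. For $x\in W$ we have $\bE_x[\tau_j]=\sum_{i<j}Q^im(x)$. Moving the root by $Q$ defines a Markov operator that preserves $\P^*$, and $m(o)$ is $\P^*$-integrable by \eqref{eq:kac}. By Hopf's ergodic theorem for Markov operators, $j^{-1}\sum_{i<j}Q^im(o)$ has a finite limit $\P^*$-almost surely. The same then holds at every vertex of $W$, which gives the first estimate.

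For $x,z\in W$, \eqref{eq:norm} gives
\begin{equation*}
\bE_x[g(Y_j,z)]=\sum_{i\geq j}Q^i(x,z)\leq\frac{\sqrt\Delta\,\lambda^j}{1-\lambda}.
\end{equation*}
The case $j=0$ proves transience. Choose $s$ with $P^s(o,z)>0$. Since $g(y,o)P^s(o,z)\leq g(y,z)$ for all $y$, the second estimate follows.
\end{proof}

The next lemma says that the random walk spreads over exponentially many trees. Its proof adapts the mass transport argument of Schramm for critical percolation, which is presented in \cite{Kozma}.

\begin{lemma}\label{lem:spread}
Almost surely on the event that $\rho$ is transient, for every $x\in W$ there is $C_x<\infty$ with the following property. For all $j,k\geq1$ and every set $S$ that meets at most $k$ trees of the popped forest,
\begin{equation*}
\bP_x[Y_j\in S]\leq C_x\sqrt k\,\lambda^{j/2}.
\end{equation*}
\end{lemma}

\begin{proof}
Transience does not depend on the root, so conditioning on it preserves unimodularity. We may thus assume that it holds almost surely. The map $\pi$ is an equivariant function of $(G,\rho)$ and may be used in mass transports. For $x\in W$ put
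\begin{equation*}
q_j(x)=\sum_{\text{trees }T}\bP_x[Y_j\in T]^2.
\end{equation*}
We claim that
\begin{equation}\label{eq:collision}
\E^*[q_j(o)]\leq\lambda^{2j}.
\end{equation}

Fix $L\geq1$. For $z\in V$, define a function on $W$ by
\begin{equation*}
f_z(y)=L^{-1/2}\,\one\big\{z\in\{y,\pi(y),\ldots,\pi^{L-1}(y)\}\big\}.
\end{equation*}
Since $\pi$ has no periodic points, $\sum_zf_z(y)^2=1$. Using the mass transport principle, then \eqref{eq:norm}, and then the mass transport principle again, we get
\begin{align*}
\E\Big[d_o\one_W(o)\sum_{z\in V}(Q^jf_z)(o)^2\Big]
&=\E\Big[\sum_{x\in W}d_x(Q^jf_o)(x)^2\Big]\\
&\leq\lambda^{2j}\,\E\Big[\sum_{y\in W}d_yf_o(y)^2\Big]
=\lambda^{2j}\,\E[d_o\one_W(o)].
\end{align*}
On the other hand, for $o\in W$,
\begin{equation*}
\sum_{z\in V}(Q^jf_z)(o)^2=\sum_{y,y'\in W}Q^j(o,y)Q^j(o,y')\sum_{z\in V}f_z(y)f_z(y').
\end{equation*}
The innermost sum is nonnegative. If $y$ and $y'$ lie in the same tree, their forward orbits merge, and this sum tends to $1$ as $L\to\infty$. Fatou's lemma now gives \eqref{eq:collision}.

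By \eqref{eq:collision}, the series $\sum_j\lambda^{-j}q_j(o)$ is finite $\P^*$-almost surely. Hence $C_x^2:=\sum_j\lambda^{-j}q_j(x)$ is almost surely finite for every $x\in W$. If $S$ is covered by $k$ trees, the Cauchy-Schwarz inequality yields $\bP_x[Y_j\in S]\leq(kq_j(x))^{1/2}\leq C_x\sqrt k\,\lambda^{j/2}$.
\end{proof}

The bound holds for all choices of $k$ trees at once. We therefore need no information about which trees the rotor particles visit.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
If $\rho$ is recurrent, then $E_n=0$ for all $n$. Suppose that it is transient, and put $\theta=\sqrt\lambda$. Lemma \ref{lem:H1} gives \eqref{eq:H1}. Lemmas \ref{lem:trees} and \ref{lem:spread}, together with \eqref{eq:transfer}, give \eqref{eq:H2} for the functions $w_k^\Lambda$. By Proposition \ref{prop:green}(b) and Lemma \ref{lem:trees},
\begin{equation*}
u_k(x)\leq v(x)+w_k(x)\leq kg(o,x)+O(\log k).
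\end{equation*}
Proposition \ref{prop:green}(a) gives the matching lower bound. The estimate for $E_n$ follows from \eqref{eq:invert}.
\end{proof}

\subsection{Amenable part}

Following \cite{AH,BP}, call a self-avoiding path $(x_i)$ \emph{live at $x_i$} if $x_{i+1}$ precedes $x_{i-1}$ at $x_i$. It is shown in \cite{BP} that one escape requires an infinite live path. We need a version of this fact for two escapes.

\begin{lemma}\label{lem:two}
If $u_2$ is finite, then there are two infinite self-avoiding paths from $o$ which are live at all but finitely many of their vertices and share only finitely many directed edges.
\end{lemma}

\begin{proof}
Write $N=N_{u_2}$ and $J(x,y)=N(x,y)-N(y,x)$. By \eqref{eq:balance}, $J$ is an integer flow of strength $2$ from $o$ to infinity. For each finite $\Lambda\ni o$, flow decomposition gives two self-avoiding paths from $o$ to $V\setminus\Lambda$ which together use each directed edge $(x,y)$ at most $\max\{J(x,y),0\}$ times. By compactness there are two infinite paths with the same property.

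Let $(x_i)$ be one of them. If $y$ precedes $y'$ at $x$, then $N(x,y')\leq N(x,y)\leq N(x,y')+1$. Hence
\begin{align*}
N(x_i,x_{i+1})&\leq N(x_i,x_{i-1})+\one\{\text{live at }x_i\}\\
&=N(x_{i-1},x_i)-J(x_{i-1},x_i)+\one\{\text{live at }x_i\}.
\end{align*}
Since $J\geq1$ along the path, the nonnegative integers $N(x_i,x_{i+1})$ do not increase. They decrease strictly whenever the path is not live at $x_i$ or $J(x_{i-1},x_i)\geq2$. So each of these events happens only finitely often. A directed edge used by both paths has $J\geq2$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Take the spanning tree of Theorem \ref{thm:timar}, and let $\pi(x)$ be the neighbor of $x$ in the direction of its end. Let $B_z$ consist of $z$ and its descendants. These sets are finite, and $B_{\pi^i(x)}\uparrow V$ for every $x$.

At each vertex $x$, list $\pi(x)$ first. Then list the other neighbors $y$ of $x$ in $G$ in increasing order of $\min\{i\geq0:y\in B_{\pi^i(x)}\}$, breaking ties with i.i.d.~labels. This rotor system is invariant. If $x\in B_z$, then the neighbors of $x$ inside $B_z$ precede those outside $B_z$, with a single exception: at $x=z$, the vertex $\pi(z)$ comes first.

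The first particle follows $o,\pi(o),\pi^2(o),\ldots$ and escapes. Suppose that $u_2$ is finite, and take the two paths of Lemma \ref{lem:two}. Let $z=\pi^i(o)$ with $i$ large. Each path is then live at the vertex from which it first leaves $B_z$. By the property above, each must leave through the edge $(z,\pi(z))$. So the paths share infinitely many directed edges, a contradiction. Thus $u_2\equiv\infty$, and $E_n=1$ for all $n\geq1$.
\end{proof}

\section{Uniform initial rotors}

We now consider a fixed $d$-regular graph with fixed cyclic orders. To a decomposition $d=k_1+\cdots+k_r$ into positive integers, associate the \emph{ramp vector}
\begin{equation*}
c=(c_1,\ldots,c_d)=(1,2,\ldots,k_1,\;1,2,\ldots,k_2,\;\ldots,\;1,2,\ldots,k_r).
\end{equation*}
With $|c|=\sum_jc_j$, let $\mathcal H(c)=\sum_j\frac{c_j}{|c|}\log\frac{|c|}{c_j}$ be its entropy, and define
\begin{equation*}
\kappa_d=\min\big\{e^{\mathcal H(c)}:c\text{ is a ramp vector of length }d\big\}.
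\end{equation*}
The vector $(1,\ldots,1)$ shows that $\kappa_d\leq d$.

\begin{theorem}\label{thm:spectral}
Let $G$ be $d$-regular with $\|A\|<\kappa_d$, and let the initial rotors be independent and uniform. Then \eqref{eq:conclusion} holds almost surely.
\end{theorem}

The proof uses a potential that decreases on average at each visited vertex, even if the number of departures is chosen in the worst way after the rotor is revealed. This rests on the following inequality.

\begin{lemma}\label{lem:ramp}
Let $(a_j)$ be a real sequence of period $d$ with $\sum_{j=1}^de^{-a_j}\leq\mu<\kappa_d$. Put $\eta=\log(\kappa_d/\mu)$ and $m_i=\min_{1\leq l\leq d}(a_i+\cdots+a_{i+l-1})$. Then
\begin{equation*}
\sum_{j=1}^da_j\geq d\eta\qquad\text{and}\qquad\sum_{i=1}^dm_i\geq d\eta.
\end{equation*}
\end{lemma}

\begin{proof}
For a ramp vector $c$, Jensen's inequality with weights $c_j/|c|$ gives $\log\mu\geq\mathcal H(c)-\sum_jc_ja_j/|c|$. Therefore
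\begin{equation}\label{eq:jensen}
\sum_{j=1}^dc_ja_j\geq|c|\eta\geq d\eta.
\end{equation}
The choice $c=(1,\ldots,1)$ proves the first claim. Since a full period has positive sum, $m_i$ is also the minimum over all $l\geq1$, and so $m_i=a_i+\min\{0,m_{i+1}\}$. Summing over a period gives $\sum_i\max\{0,m_i\}=\sum_ia_i>0$. After a cyclic shift we may therefore assume $m_1\geq0$.

Cut $\{1,\ldots,d\}$ into intervals, starting a new one at each $i$ with $m_i\geq0$. If $i$ lies in an interval with last element $b$, the recursion gives $m_i=a_i+\cdots+a_b$. Thus $\sum_im_i=\sum_jc_ja_j$, where $c$ is the ramp vector of the interval lengths. Now apply \eqref{eq:jensen}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:spectral}]
Fix $\mu$ with $\|A\|<\mu<\kappa_d$, and put $f=\sum_{t\geq0}\mu^{-t}A^t\one_o$. Then $f>0$ and $Af\leq\mu f$. At each vertex $x$, the numbers $a_j=\log\big(f(x)/f(x^{(j)})\big)$ satisfy the hypothesis of Lemma \ref{lem:ramp}, and $|a_j|\leq\log\mu$. For $\varepsilon>0$ let $\varphi=f^\varepsilon$. As $\varepsilon\to0$,
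\begin{equation*}
\frac{\varphi(x)-\varphi(x^{(j)})}{\varepsilon\varphi(x)}=\frac{1-e^{-\varepsilon a_j}}{\varepsilon}\longrightarrow a_j,
\end{equation*}
uniformly in $x$, $j$ and the rotors. Define
\begin{equation*}
\xi_x=\inf_{l\geq1}\sum_{j=1}^l\big(\varphi(x)-\varphi(x^{(j)})\big).
\end{equation*}
For small $\varepsilon$ the sum over a full period is positive, so the infimum is attained at some $l\leq d$. The rotor at $x$ is uniform. By Lemma \ref{lem:ramp}, we can thus fix $\varepsilon$ so small that
\begin{equation*}
\E[\xi_x]\geq\tfrac12\varepsilon\eta\,\varphi(x)\quad\text{for all }x,\qquad\text{and}\qquad\theta:=\big(\mu^\varepsilon\|A\|/d\big)^{1/2}<1.
\end{equation*}

Run $k$ walks from $o$, stopped outside $\Lambda$. Summing the decrements of $\varphi$ over all their steps and using $\varphi>0$, we obtain
\begin{equation*}
k\varphi(o)\geq\sum_{x\in\Lambda}\sum_{j=1}^{u_k^\Lambda(x)}\big(\varphi(x)-\varphi(x^{(j)})\big)\geq\sum_{x\in\Lambda}\xi_x\one\{u_k^\Lambda(x)>0\}.
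\end{equation*}
The variable $\xi_x$ depends only on the rotor at $x$. The event that $x$ is visited does not depend on that rotor. Take expectations and let $\Lambda\uparrow V$. With $S_k=\bigcup_\Lambda\supp u_k^\Lambda$ and $C=2\varphi(o)/(\varepsilon\eta)$, the result is
\begin{equation*}
\sum_{y\in V}\varphi(y)\,\P[y\in S_k]\leq Ck.
\end{equation*}
We have $P^j(x,y)\leq(\|A\|/d)^j$, and $\varphi(y)\geq\mu^{-\varepsilon j}\varphi(x)$ whenever $P^j(x,y)>0$. Consequently
\begin{equation*}
\E\big[\bP_x[X_j\in S_k]\big]\leq Ck\,\theta^{2j}/\varphi(x).
\end{equation*}
So $\sum_{j,k\geq1}k^{-3}\theta^{-j}\bP_x[X_j\in S_k]$ has finite expectation, and \eqref{eq:H2} holds almost surely with $\tau_j=j$. Condition \eqref{eq:H1} holds because $\bE_x[g(X_j,o)]=\sum_{i\geq j}P^i(x,o)=O(\theta^j)$. Proposition \ref{prop:green} and \eqref{eq:invert} complete the proof.
\end{proof}

\begin{lemma}\label{lem:kappa}
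We have $\kappa_d>2\sqrt{d-1}$ for every $d\geq4$, and $\liminf_{d\to\infty}\kappa_d/\sqrt d\geq8/\sqrt6$.
\end{lemma}

\begin{proof}
For $d=4,5,6$, evaluating the entropy on the $5$, $7$ and $11$ partitions of $d$ gives
\begin{center}
\begin{tabular}{c|c|c|c}
$d$ & minimizing partition & $\kappa_d$ & $2\sqrt{d-1}$\\ \hline
$4$ & $3+1$ & $3.585\ldots$ & $3.464\ldots$\\
$5$ & $4+1$ & $4.341\ldots$ & $4$\\
$6$ & $5+1$ & $5.106\ldots$ & $4.472\ldots$
\end{tabular}
\end{center}
In general, Jensen's inequality gives $e^{\mathcal H(c)}\geq|c|^2/\sum_jc_j^2$. Put $z=|c|-d=\sum_i\binom{k_i}{2}$. Since $\sum_{l=1}^k(l^2-1)=\binom k2\frac{2k+5}{3}$ and $2k_i-1\leq\sqrt{8z+1}$,
\begin{equation}\label{eq:squares}
\sum_jc_j^2\leq d+z\Big(2+\tfrac13\sqrt{8z+1}\Big).
\end{equation}
Let $s=\sqrt{d-1}$. Inserting $\sqrt{8z+1}\leq2s+(8z+1)/(8s)$ into \eqref{eq:squares}, we find
\begin{align*}
|c|^2-2s\sum_jc_j^2&\geq d(s-1)^2+\Big(\tfrac23(s-3)^2-\tfrac{49}{12}\Big)z+\tfrac13z^2\\
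&\geq d(s-1)^2-\tfrac34\big(\tfrac{49}{12}\big)^2.
\end{align*}
For $d\geq7$, we have $d(s-1)^2>14$, while the subtracted constant is less than $13$. Hence $\kappa_d>2s$.

Finally, \eqref{eq:squares} gives $\sum_jc_j^2\leq\frac73|c|+\frac{\sqrt8}{3}z^{3/2}$. The function $z^{3/2}/(d+z)^2$ is largest at $z=3d$. Therefore $1/\kappa_d\leq\frac{7}{3d}+\frac{\sqrt6}{8\sqrt d}$, which proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniform}]
Part (a) follows from Theorem \ref{thm:spectral} and Lemma \ref{lem:kappa}.

For (b), let the tessellation have degree $d$ and faces with $p$ sides. Bou-Rabee and Peres \cite{BP} proved that independent uniform rotors are almost surely recurrent on every infinite connected graph of maximum degree three. This covers $d=3$. Dvo\v r\'ak and Mohar \cite{DM} proved the bounds
\begin{equation*}
\|A\|\leq\sqrt{8d-16}+7.75\quad(d\geq10),\qquad\|A\|\leq2\sqrt{d-1}+\frac{2}{p-3}\quad(d,p\geq4),
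\end{equation*}
the first of them for all planar graphs of maximum degree $d$. Since $\sqrt8<8/\sqrt6$, the first bound and Lemma \ref{lem:kappa} give a $d_0$ such that $\|A\|<\kappa_d$ for all $d\geq d_0$ and all $p$. For each $4\leq d<d_0$, the second bound gives $\|A\|<\kappa_d$ for all but finitely many $p$. Part (a) applies in all these cases.
\end{proof}

\end{document}
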